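\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{notation}{Notation}
\newtheorem*{assumption}{Assumption B}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Yn}{Y^{(\delta)}_n}
\newcommand{\Ynn}{Y^{(\delta_n)}_n}
\let\phi=\varphi

\begin{document}

\title{A Short Proof of the Rate of Convergence for\\
Approximate Bayesian Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
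\maketitle

\begin{abstract}
  Approximate Bayesian Computation (ABC) estimates a posterior
  expectation by averaging over $n$ simulated parameters whose
  simulated summaries lie within a tolerance~$\delta$ of the observed
  one.  Barber, Voss and Webster proved that, for summaries of
  dimension~$q$, the mean squared error can be made to decay like
  $\cost^{-4/(q+4)}$, and that no choice of tolerances does better
  unless the leading term of the bias vanishes.

  We prove this theorem in about one page.  Once the test function is
  centred, only one Taylor expansion is needed, and both halves of the
  theorem can be read off from one exact identity in the
  variable~$n\delta^4$.  The original proof assumes three continuous
  derivatives of two functions; ours uses two derivatives of one
  function at one point.  The identity also gives the best constant
  over all tolerance sequences tending to zero, and it carries over to
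  a fixed number of proposals.
\end{abstract}

\bigskip

\noindent
\textbf{keywords:} Approximate Bayesian Computation, rejection
sampling, mean squared error, optimal tolerance

\bigskip

\noindent
\textbf{MSC2020 classes:} 62F15, 65C05, 62F12


\section{Introduction}

Approximate Bayesian Computation (ABC) makes Bayesian inference
possible for models which can be simulated but whose likelihood cannot
be evaluated.  The method grew out of work in population genetics
\citep{Tav97,Pri99}; an overview of its many variants is given by
\citet{SFB18}.

In its plainest form, ABC draws parameters from the prior, simulates a
summary statistic $S\in\R^q$ for each of them, and keeps the first $n$
parameters for which $S$ is within distance~$\delta$ of the observed
summary~$s^*$.  The average of a test function over these parameters
estimates its posterior expectation.  A small tolerance gives a small
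bias, but makes every accepted sample expensive.  The main theorem of
\citet{BVW15} settles this trade-off: tolerances of order $n^{-1/4}$
give
\begin{equation*}
  \MSE \sim \cost^{-4/(q+4)},
\end{equation*}
and the exponent cannot be improved.  The purpose of this article is
to give a simpler proof of their theorem.

Several related results are known.  \citet{FP12} find the asymptotic
acceptance probability, and arrive at the same exponent when the
summary is the posterior mean.  Estimates of the posterior density are
analysed by \citet{Blum10} using kernel smoothing and by \citet{BCG15}
using nearest neighbours; see \citet{Pra15} for a review.  For the
theorem itself, the only complete proof known to us is that of
\citet{BVW15}, whose results also form part of the thesis of
\citet{Web16}.  That proof passes through seven auxiliary results.  We
need one lemma, because of the following two changes.

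The first change concerns the bias.  The mean of an ABC sample is a
quotient of two local averages.  The original proof expands the
numerator and the denominator to second order, bounds the remainders
using third derivatives, and then expands the quotient.  We subtract
the target value from the test function before averaging.  The
numerator is then already of order~$\delta^2$, and all we need from
the denominator is that it converges.  In particular, no derivatives
of the density of~$S$ are used.

The second change concerns the balance between error and cost.  The
original proof has one limit computation to show that the rate is
attained, and a separate chain of estimates, ending in Young's
inequality, to show that it is optimal.  We replace both by the exact
identity
\begin{equation*}
  \MSE \cdot \E(\cost)^{1-\alpha}
  = \kappa_n^{1-\alpha}\,\frac{\sigma_\delta^2 + C_\delta^2\, x}{x^\alpha},
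  \qquad x = n\delta^4, \quad \alpha = \frac{q}{q+4},
\end{equation*}
whose three coefficients converge as $\delta\to0$, whatever $x$ does.
The rate is attained because the right-hand side is continuous in~$x$,
and it is optimal because $x^\alpha \leq 1+x$.

The tools are classical, and our contribution is the way they are
combined.  Centring at the target is a standard device in the analysis
of the regression estimator of \citet{Nad64} and \citet{Wat64}.  The
view of the tolerance as a uniform perturbation of~$s^*$ is found in
\citet{Wil13} and \citet{FP12}.  The second-order expansion of an
average over a ball is the beginning of the formula of \citet{Piz09};
we derive it below.  The Lebesgue differentiation theorem is used for
ABC by \citet{BCG15} and by \citet{BVW15}, who credit the suggestion
to A.~Veretennikov.  Our proof relies only on this theorem and on
those of Fubini and Taylor.

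Section~\ref{S:ABC} describes the algorithm.  The theorem is stated
and proved in section~\ref{S:results}, and nothing after that section
is needed for the proof.  Section~\ref{S:fixed-N} treats a fixed
number of proposals, section~\ref{S:examples} gives two examples, and
section~\ref{S:discussion} collects some further consequences of the
argument.


\section{Approximate Bayesian Computation}
\label{S:ABC}

We work in the setting of \citet{BVW15}:
\begin{itemize}
\item The parameter $\theta\in\R^p$ and the summary $S = S(X)\in\R^q$
  of the data~$X$ have a joint density $f_{S,\theta}$.  The marginal
  density of~$S$ is $f_S(s) = \int f_{S,\theta}(s,t)\,dt$.
\item The observed data are $x^*$, with summary $s^* = S(x^*)$, and
  the statistic~$S$ is sufficient.
\item For a test function $h\colon\R^p\to\R$, the target is
  \begin{equation*}
    y = \E\bigl(h(\theta)\bigm| X=x^*\bigr)
      = \E\bigl(h(\theta)\bigm| S=s^*\bigr).
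  \end{equation*}
  Sufficiency is used only for the second equality.
\item Summaries are compared in the norm $\|s\|_A = (s^\top
  A^{-1}s)^{1/2}$, where $A$ is symmetric and positive definite.  We
  write $B$ for the closed unit ball of this norm and $|B|$ for its
  volume.
\end{itemize}

\begin{algorithm}\label{alg:ABC}
  Given $n\geq1$ and $\delta>0$, propose independent copies of
  $(\theta,S)$ and accept those with $S\in s^*+\delta B$.  Stop at the
  $n$th acceptance, call the accepted parameters
  $\theta^{(\delta)}_1,\dots,\theta^{(\delta)}_n$, and return
  \begin{equation*}
    \Yn = \frac1n\sum_{j=1}^n h\bigl(\theta^{(\delta)}_j\bigr).
  \end{equation*}
\end{algorithm}

The error is measured by $\MSE(\Yn) = \E\bigl((\Yn-y)^2\bigr)$.  A run
which uses $N$ proposals has $\cost(\Yn) = a+bN$, for constants $a$
and~$b>0$.

Let $r_\delta = P(S\in s^*+\delta B)$ be the acceptance probability.
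If $r_\delta>0$ then, as for any rejection sampler, the accepted
parameters are independent and have the law of $\theta$ given $S\in
s^*+\delta B$.  The waiting time for each acceptance is geometric with
mean $1/r_\delta$, so that $\E(N) = n/r_\delta$.


\section{Results}
\label{S:results}

We first state the theorem and compare it with the original
formulation, and then give the proof.

\begin{notation}
  As in \citet{BVW15}, $a_n\sim b_n$ means that $a_n/b_n$ has a limit
  in $(0,\infty)$, and for $g$ with $\E|g(\theta)|<\infty$ we put
  \begin{equation*}
    \phi_g(s) = \int_{\R^p} g(t)\,f_{S,\theta}(s,t)\,dt.
  \end{equation*}
\end{notation}

The function $\phi_g$ is integrable by Fubini's theorem, and $\phi_1 =
f_S$.  For $f_S$-almost all~$s^*$, the posterior mean and variance of
$h(\theta)$ are the finite numbers
\begin{equation*}
  y = \frac{\phi_h(s^*)}{f_S(s^*)}
  \qquad\mbox{and}\qquad
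  \sigma^2 = \frac{\phi_{h^2}(s^*)}{f_S(s^*)} - y^2.
\end{equation*}
Thus the function $\phi_{h-y} = \phi_h - y f_S$, in which $y$ is held
constant, vanishes at~$s^*$.  This is the only function we
differentiate.

\begin{assumption}
  The function $\phi_{h-y}$ is twice differentiable at the
  point~$s^*$.
\end{assumption}

Writing $H$ for its Hessian at~$s^*$, we define
\begin{equation}\label{eq:C}
  C = \frac{\tr(AH)}{2(q+2)f_S(s^*)}.
\end{equation}

\begin{theorem}\label{t:rate}
  Suppose that $\E\bigl(h(\theta)^2\bigr)<\infty$.  The following is
  true for $f_S$-almost every $s^*$ at which assumption~B holds and
  $\sigma^2>0$.
  \begin{enumerate}
  \item If $\delta_n\sim n^{-1/4}$, then
    \begin{equation*}
      \MSE(\Ynn) \sim \E\bigl(\cost(\Ynn)\bigr)^{-4/(q+4)}.
    \end{equation*}
  \item If $C\neq0$, then every sequence of tolerances $\delta_n\to0$
    satisfies
    \begin{equation*}
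      \liminf_{n\to\infty}\,
      \MSE(\Ynn)\;\E\bigl(\cost(\Ynn)\bigr)^{4/(q+4)} > 0.
    \end{equation*}
  \end{enumerate}
\end{theorem}

This contains the main theorem of \citet{BVW15}.  Their assumption~A
asks for $f_S$ and $\phi_h$ to be three times continuously
differentiable near~$s^*$, which implies assumption~B.  For $A=I$ we
then have $\tr(AH) = \Delta\phi_h(s^*) - y\,\Delta\phi_1(s^*)$, so $C$
is their constant $C(s^*)$.  They treat a general~$A$ by passing to
the summary $A^{-1/2}S$, and by the chain rule \eqref{eq:C} is their
constant for this summary.  Example~1 in section~\ref{S:examples}
shows that the Laplacian in their condition $C(s^*)\neq0$ has to be
understood in this way.

\bigskip

For the proof, let $U$ be uniformly distributed on~$B$.  Then
\begin{equation}\label{eq:U}
  \E(U) = 0
  \qquad\mbox{and}\qquad
  \E\bigl(UU^\top\bigr) = \frac{A}{q+2}.
\end{equation}
Indeed, $W = A^{-1/2}U$ is uniform on the Euclidean unit ball.  By
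symmetry it has mean zero and its covariance matrix is a multiple
of~$I$, with trace $\E|W|^2 = \int_0^1 t^2\,q t^{q-1}\,dt = q/(q+2)$.

We describe a single accepted sample by its rescaled bias and its
variance,
\begin{equation*}
  C_\delta = \delta^{-2}\,\E\bigl(h(\theta^{(\delta)}_1)-y\bigr)
  \qquad\mbox{and}\qquad
  \sigma_\delta^2 = \Var\bigl(h(\theta^{(\delta)}_1)\bigr).
\end{equation*}

\begin{lemma}\label{l:limits}
  Suppose that $\E\bigl(h(\theta)^2\bigr)<\infty$.  For $f_S$-almost
  every $s^*$ at which assumption~B holds, we have, as
  $\delta\downarrow0$,
  \begin{equation*}
    \delta^{-q}r_\delta \to |B|\,f_S(s^*) > 0,
    \qquad C_\delta\to C,
    \qquad \sigma_\delta^2\to\sigma^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $m_g(\delta) = \E\bigl(\phi_g(s^*+\delta U)\bigr)$.  Fubini's
  theorem gives
  \begin{equation}\label{eq:average}
    \E\bigl(g(\theta)\,1_{\{S\in s^*+\delta B\}}\bigr)
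    = \int_{s^*+\delta B}\phi_g(s)\,ds
    = |B|\,\delta^q\,m_g(\delta).
  \end{equation}
  The Lebesgue differentiation theorem \citep[theorem~7.7]{Rud87}
  states that an integrable function $\phi$ on $\R^q$ satisfies
  $\delta^{-q}\int_{|v|\leq\delta}|\phi(s+v)-\phi(s)|\,dv\to0$ for
  almost all~$s$.  We apply it to $f_S$ and~$\phi_{h^2}$.  As $B$ is
  bounded, $f_S$-almost every $s^*$ satisfies
  \begin{equation}\label{eq:Lebesgue}
    m_1(\delta)\to f_S(s^*)\in(0,\infty)
    \qquad\mbox{and}\qquad
    m_{h^2}(\delta)\to\phi_{h^2}(s^*)<\infty.
  \end{equation}
  Fix such a point.  The first limit is \eqref{eq:average} with $g=1$.
  Since $r_\delta$ is non-decreasing, it is positive for all
  $\delta>0$, and dividing \eqref{eq:average} by it gives
  $\E\bigl(g(\theta^{(\delta)}_1)\bigr) = m_g(\delta)/m_1(\delta)$.

  Because $\phi_{h-y}(s^*)=0$, Taylor's theorem with Peano's remainder
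  reads
  \begin{equation}\label{eq:Taylor}
    \phi_{h-y}(s^*+\delta u)
    = \delta\,u^\top\nabla\phi_{h-y}(s^*)
      + \tfrac12\delta^2\,u^\top Hu + o(\delta^2),
  \end{equation}
  uniformly for $u\in B$.  Setting $u=U$ and using \eqref{eq:U}, we
  obtain $\delta^{-2}m_{h-y}(\delta)\to\tr(AH)/(2(q+2))$.  Division by
  $m_1(\delta)$ gives $C_\delta\to C$, and consequently
  \begin{equation*}
    \sigma_\delta^2
    = \frac{m_{h^2}(\delta)}{m_1(\delta)} - \bigl(y+C_\delta\delta^2\bigr)^2
    \longrightarrow \frac{\phi_{h^2}(s^*)}{f_S(s^*)} - y^2 = \sigma^2.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:rate}]
  Take $s^*$ as in the lemma and let $\delta=\delta_n\to0$.  Put $x_n
  = n\delta^4$ and $\alpha = q/(q+4)$.  Since $\Yn$ is an average of
  $n$ independent samples, and $\E(N) = n/r_\delta$, we have
  \begin{equation*}
    \MSE(\Yn) = \frac{\sigma_\delta^2}{n} + C_\delta^2\delta^4
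      = \frac{\sigma_\delta^2 + C_\delta^2x_n}{n},
    \qquad
    \E\bigl(\cost(\Yn)\bigr) = \kappa_n\,n\delta^{-q},
  \end{equation*}
  where $\kappa_n = a\delta^q/n + b\delta^q/r_\delta$.  As
  $(n\delta^{-q})^{4/(q+4)} = n\,x_n^{-\alpha}$, it follows that
  \begin{equation}\label{eq:identity}
    R_n := \MSE(\Yn)\;\E\bigl(\cost(\Yn)\bigr)^{4/(q+4)}
    = \kappa_n^{1-\alpha}\,
      \frac{\sigma_\delta^2 + C_\delta^2\,x_n}{x_n^\alpha}.
  \end{equation}
  By the lemma, $\sigma_\delta^2\to\sigma^2>0$, $C_\delta\to C$ and
  $\kappa_n\to\kappa := b/\bigl(|B|f_S(s^*)\bigr)>0$.

  If $\delta_n\sim n^{-1/4}$, then $x_n$ has a limit in $(0,\infty)$,
  and hence so does~$R_n$.  This is the first statement.  For
  arbitrary $\delta_n\to0$, the inequality $x^\alpha\leq\max(1,x)\leq
  1+x$ gives
  \begin{equation*}
    R_n \geq \kappa_n^{1-\alpha}\min\bigl(\sigma_\delta^2,C_\delta^2\bigr)
    \longrightarrow \kappa^{1-\alpha}\min\bigl(\sigma^2,C^2\bigr).
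  \end{equation*}
  The limit is positive when $C\neq0$, which is the second statement.
\end{proof}


\section{Fixed Number of Proposals}
\label{S:fixed-N}

Suppose now that algorithm~\ref{alg:ABC} is stopped after a prescribed
number $N$ of proposals, at cost $a+bN$.  The number $K$ of
acceptances is then binomial with parameters $N$ and~$r_\delta$.  Let
$\hat Y^{(\delta)}_N$ be the average of $h$ over the accepted
parameters if $K>0$, and a fixed constant $\hat c$ if $K=0$.
\citet[section~4]{BVW15} extend their theorem to this estimate using a
large deviation bound, and \citet{Web16} gives another proof.  The
extension can also be obtained from~\eqref{eq:identity}.  The extra
ingredient is the classical asymptotic behaviour of the first inverse
moment of a binomial variable \citep[see][]{CS72,MW99}, for which we
include an argument.

\begin{corollary}\label{c:fixed-N}
  Under the hypotheses of theorem~\ref{t:rate}, let $\delta_N\to0$ and
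  put
  \begin{equation*}
    \hat R_N = \MSE\bigl(\hat Y^{(\delta_N)}_N\bigr)\,(a+bN)^{4/(q+4)}.
  \end{equation*}
  If $\delta_N\sim N^{-1/(q+4)}$, then $\hat R_N$ has a limit in
  $(0,\infty)$.  If $C\neq0$ and $\hat c\neq y$, then $\liminf\hat
  R_N>0$ for every choice of $\delta_N\to0$.
\end{corollary}

\begin{proof}
  Write $\delta=\delta_N$ and $\lambda = Nr_\delta$.  Conditioning on
  $K$ gives
  \begin{equation}\label{eq:fixed}
    \MSE\bigl(\hat Y^{(\delta)}_N\bigr)
    = \sigma_\delta^2\,\E\bigl(K^{-1}1_{\{K>0\}}\bigr)
      + C_\delta^2\delta^4\,P(K>0) + (\hat c-y)^2P(K=0).
  \end{equation}
  Suppose first that $\lambda\to\infty$, so that $\lambda
  P(K=0)\leq\lambda e^{-\lambda}\to0$.  Let $K'$ be binomial with
  parameters $N+1$ and~$r_\delta$.  From $(N+1)r_\delta P(K=j) =
  (j+1)P(K'=j+1)$ we get
  \begin{equation*}
    (N+1)\,r_\delta\,\E\bigl(K^{-1}1_{\{K>0\}}\bigr)
    = \E\Bigl(\frac{K'}{K'-1}\,1_{\{K'\geq2\}}\Bigr) \longrightarrow 1,
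  \end{equation*}
  since the integrand is at most~$2$ and, by Chebyshev's inequality,
  $K'\to\infty$ in probability.  With $x = \lambda\delta^4$ we
  therefore have
  \begin{equation*}
    \MSE\bigl(\hat Y^{(\delta)}_N\bigr)
    = \frac{\sigma^2+o(1)+\bigl(C^2+o(1)\bigr)x}{\lambda},
    \qquad
    a+bN = \bigl(\kappa+o(1)\bigr)\lambda\delta^{-q},
  \end{equation*}
  and the proof of theorem~\ref{t:rate} applies with $\lambda$ in
  place of~$n$.  If $\delta_N\sim N^{-1/(q+4)}$, then $x =
  N\delta^{q+4}\cdot\delta^{-q}r_\delta$ has a limit in $(0,\infty)$,
  so $\lambda\to\infty$ and the first claim follows.

  For the second claim we may pass to subsequences, and only the case
  of bounded~$\lambda$ remains.  If $\lambda\leq L$, then
  $P(K=0)\geq(1-L/N)^N$ for $N>L$, and this bound tends to~$e^{-L}$.
  The last term of \eqref{eq:fixed} is then bounded away from zero, so
  $\hat R_N\to\infty$.
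\end{proof}

The condition $\hat c\neq y$ is absent from the original statement,
but it only excludes a further null set of observations.  To see this,
let $Z$ be the zero set of $\phi_{h-\hat c}$, so that $y=\hat c$
exactly when $s^*\in Z$.  The Lebesgue differentiation theorem,
applied locally to~$1_Z$, gives $P(s^*\pm\delta U\in Z)\to1$ for
almost all $s^*\in Z$.  At such a point the random variable
$\delta^{-2}\bigl(\phi_{h-y}(s^*+\delta U)+\phi_{h-y}(s^*-\delta
U)\bigr)$ is zero with probability tending to one.  By
\eqref{eq:Taylor} it converges to $U^\top HU$.  Hence $U^\top HU=0$
almost surely, and $C=0$.


\section{Examples}
\label{S:examples}

In both examples $S=X$ is uniform on the cube $[-1,1]^q$, the point
$s^*$ lies in the interior of the cube, and $h(\theta)=\theta\in\R$.
We specify the model through the law of $\theta$ given~$S$.

\subsection*{Example 1}

The first example shows that the matrix $A$ cannot be left out
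of~\eqref{eq:C}.  Let $q=2$ and $A=\diag(1,2)$, and let $\theta$ given
$S$ be normal with mean $2S_1^2-S_2^2$ and variance~$1$.  Near $s^*$
we have $\phi_{h-y}(s) = (2s_1^2-s_2^2-y)/4$, so that
$H=\diag(1,-1/2)$.  The Laplacian in the original coordinates is $\tr
H=1/2\neq0$, but $\tr(AH)=0$.  For small $\delta$ there is no
remainder in \eqref{eq:Taylor}, and so $C_\delta=0$.  For
$\delta_n=n^{-1/8}$, identity~\eqref{eq:identity} now gives $R_n\sim
n^{-1/6}\to0$.  Thus the second statement of the theorem would be
false with $\tr H$ in place of $\tr(AH)$.

\subsection*{Example 2}

The second example explains why a differentiation theorem appears both
in the original proof and in ours.  Let $A=I$, let $w\geq1$ be any
integrable function on the cube, and let $\theta$ given $S$ be normal
with mean $|S|^2$ and variance~$w(S)$.  All hypotheses of
\citet{BVW15} hold.  For small $\delta$, direct computation gives
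\begin{equation*}
  r_\delta = 2^{-q}|B|\,\delta^q,
  \qquad C_\delta = \frac{q}{q+2},
  \qquad \sigma_\delta^2 = \E\bigl(w(s^*+\delta U)\bigr)+o(1).
\end{equation*}
By \eqref{eq:identity}, the first statement of the theorem therefore
implies that the averages of the arbitrary function $w$ over balls of
radius $n^{-1/4}$ converge almost everywhere.

The differentiation theorem serves only to allow for such rough
functions.  If $f_S$ and $\phi_{h^2}$ are continuous at $s^*$ and
$f_S(s^*)>0$, then \eqref{eq:Lebesgue} is immediate and the proof
applies at the given point.  Under assumption~A this covers all
posterior probabilities, since $h^2=h$ for indicator functions.


\section{Discussion}
\label{S:discussion}

Identity~\eqref{eq:identity} gives more than the exponent.  Suppose
that $\sigma^2>0$ and $C\neq0$.  For every $x>0$, the ratio
$(\sigma_\delta^2+C_\delta^2x)/(\sigma^2+C^2x)$ lies between
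$\sigma_\delta^2/\sigma^2$ and $C_\delta^2/C^2$.  Hence every sequence
$\delta_n\to0$ satisfies
\begin{equation*}
  R_n = \bigl(1+o(1)\bigr)\,F(n\delta_n^4),
  \qquad
  F(x) = \kappa^{1-\alpha}\,\frac{\sigma^2+C^2x}{x^\alpha}.
\end{equation*}
This has two consequences for the choice of tolerance:
\begin{itemize}
\item The function $F$ tends to infinity at both ends of $(0,\infty)$.
  So $R_n$ is bounded, and the optimal order of the error is achieved,
  exactly when $n\delta_n^4$ stays bounded away from $0$ and~$\infty$.
\item The function $F$ has its unique minimum at $x_0 =
  q\sigma^2/(4C^2)$, so that $\liminf R_n\geq F(x_0)$.  The tolerances
  $(x_0/n)^{1/4}$, which \citet{BVW15} identify as the best multiple
  of $n^{-1/4}$, therefore give the best constant among all sequences
  tending to zero.
\end{itemize}

Finally, the shape of the acceptance region entered the proof only
through \eqref{eq:U} and the boundedness of~$B$.  The results
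therefore hold for every norm on~$\R^q$, with $U$ uniform on its unit
ball and $C = \E(U^\top HU)/\bigl(2f_S(s^*)\bigr)$.


\end{document}
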